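# A short proof of boundedness and exponential stabilization in a doubly haptotactic model of oncolytic virotherapy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that solutions of a planar doubly haptotactic virotherapy model converge exponentially to the virus-free equilibrium when the virus replication rate is less than one. We prove their theorem in three steps: an entropy inequality, a truncation estimate, and a comparison argument. The only functional inequality used in these steps is Ladyzhenskaya's. Global existence, which the original proof takes from work of Tao and Winkler, follows from the same argument.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary. We consider the following case of the model of Alzahrani, Eftimie and Trucu [1]:

$$
\begin{cases}
u_t=\nabla\cdot(D_u\nabla u-\xi_u u\nabla v)+\mu u(1-u)-\rho uz,\\
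w_t=\nabla\cdot(D_w\nabla w-\xi_w w\nabla v)-w+\rho uz,\\
v_t=-(\alpha_u u+\alpha_w w)v,\\
z_t=D_z\Delta z-\delta z-\rho uz+\beta w.
\end{cases}\tag{1}
$$

All parameters are positive, and on $\partial\Omega$ we impose

$$
(D_u\nabla u-\xi_u u\nabla v)\cdot\nu=(D_w\nabla w-\xi_w w\nabla v)\cdot\nu=\nabla z\cdot\nu=0.\tag{2}
$$

A *classical solution* on $[0,T)$ belongs to $C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$, has bounded spatial gradient near $t=0$, and satisfies (1)–(2) for $t>0$.

**Theorem.** *Let $0<\beta<1$ and $0<\vartheta<1$. Let $u_0,v_0,w_0,z_0\in C^{2+\vartheta}(\overline\Omega)$ be nonnegative, with $u_0,w_0,z_0\not\equiv0$. Then (1)–(2) has a unique global classical solution with these initial data. It satisfies $u,w,z>0$ and $v\ge0$ for $t>0$. With*

$$\gamma=\tfrac12\min\{1-\beta,\delta\},$$

*there are $C,\eta>0$ such that, for all $t\ge0$,*

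$$\|w(t)\|_{L^\infty}+\|z(t)\|_{L^\infty}\le Ce^{-\gamma t},\tag{3}$$

$$\|u(t)-1\|_{L^\infty}+\|v(t)\|_{L^\infty}\le Ce^{-\eta t}.\tag{4}$$

*In particular, the solution is uniformly bounded. If the data satisfy (2), it is $C^{2,1}$ up to $t=0$.*

This is Theorem 1.1 of Wang and Xu [11], where $\mu,\delta$ are written $\mu_u,\delta_z$. They also assume $v_0\not\equiv0$ and $\partial_\nu w_0=0$, which we do not need.

### Previous work

Tao and Winkler [9] proved global classical solvability in two dimensions for every $\beta>0$. Starting from that theorem, Wang and Xu [11] prove boundedness and convergence in seventeen further lemmas.

- For boundedness they use $L\log L$ estimates, a logarithmic Gagliardo–Nirenberg inequality, $L^p$ estimates and Moser iteration.
- For convergence they use a second entropy, followed by decay of $\nabla v$ in $L^2$, of $u-1$ and $w$ in $L^p$, and of $\nabla v$ in $L^4$. The last of these requires estimates for second derivatives. Semigroup estimates finish the proof.

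I know of no other proof of the theorem. The same gradient bootstrap is used in the later three-dimensional small-data result [12]. The same route to $L^\infty$ bounds is used in recent work on planar haptotaxis systems [8].

### What is new

The contribution of this paper is the proof, which makes three changes.

1. We multiply $w$ and $z$ by $e^{\gamma t}$ at the outset. One entropy inequality then gives a space-time $L^2$ bound over the *whole* lifespan, finite or infinite.
2. One truncation estimate turns this into an $L^\infty$ bound, without iteration. This gives global existence, boundedness and (3) at once. It replaces the appeal to [9] and Lemmas 3.1–3.5, 4.1 and 4.8 of [11].
3. The convergence of $u$ follows from a spatially constant barrier. This replaces Lemmas 4.4–4.7, 4.9 and 4.10 of [11]. No decay estimate for any derivative is needed.

We quote no result about haptotaxis systems. For completeness, the routine local theory is derived from linear heat estimates in the appendix.

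Several ingredients are known. The substitution $e^{-\chi v}u$ is standard [3]. The mass decay and the lower barrier in Step 3 appear in [11], and spatially constant barriers are used for small data in [12]. Our entropy modifies the one containing $\int|\nabla v|^2/v$ from [2, 9], so that zeros of $v_0$ cause no difficulty. Truncation is the method of De Giorgi and Stampacchia [10], and we use it with a differential inequality in the level, as in [6, Ch. II]. Goudon and Vasseur [4] combined entropy and truncation for quadratic reaction–diffusion systems.

## 2. Preliminaries

We write $\int$ for $\int_\Omega$. Positive constants $c,C$ may depend on the data and parameters, and may change from line to line. Ladyzhenskaya's inequality [5, Ch. II] states that

$$
\int\varphi^4\le C\int\varphi^2\,\int\big(|\nabla\varphi|^2+\varphi^2\big),\qquad \varphi\in H^1(\Omega).\tag{5}
$$

Put $\xi_z=0$. For $i\in\{u,w,z\}$, let $\chi_i=\xi_i/D_i$ and

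$$
L_i\varphi=D_ie^{-\chi_iv}\,\nabla\cdot(e^{\chi_iv}\nabla\varphi)=D_i\Delta\varphi+\xi_i\nabla v\cdot\nabla\varphi .
$$

Define

$$
h=\alpha_uu+\alpha_ww,\qquad W=e^{\gamma t}w,\qquad Z=e^{\gamma t}z,\qquad a=e^{-\chi_uv}u,\qquad b=e^{-\chi_wv}W.
$$

Then (1)–(2) is equivalent to $v_t=-hv$ together with

$$
\begin{aligned}
a_t&=L_ua+a\big(\mu(1-u)-\rho z+\chi_uhv\big),\\
b_t&=L_wb+b(\gamma-1+\chi_whv)+\rho e^{-\chi_wv}uZ,\\
Z_t&=L_zZ+Z(\gamma-\delta-\rho u)+\beta W,
\end{aligned}\tag{6}
$$

and homogeneous Neumann conditions for $a,b,Z$.

**Lemma (local theory).** *The data in the Theorem generate a unique maximal classical solution on an interval $[0,T)$, where $0<T\le\infty$. It satisfies $u,w,z>0$ and $0\le v\le v_0$ in $\overline\Omega\times(0,T)$. It is $C^{2,1}$ up to $t=0$ if the data satisfy (2). If $a,b,Z$ are bounded on $\Omega\times(0,T)$, then $T=\infty$.*

The proof is in the appendix.

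## 3. Proof of the Theorem

System (1) is autonomous, and the solution is bounded on compact subintervals of $[0,T)$. We may therefore move the time origin slightly forward. Thus we assume that the solution is $C^{2,1}$, with $u,w,z>0$, up to $t=0$. Set

$$Q=\Omega\times(0,T),\qquad m=\max\{a,b,Z\}.$$

Steps 1 and 2 show that $m$ is bounded on $Q$. All constants in this section are independent of time.

### Step 1. Entropy

We prove that

$$
\iint_Q\big((u-1)_+^2+W^2+Z^2\big)<\infty.\tag{7}
$$

Adding the equations for $w$ and $z$ gives $\frac{d}{dt}\int(w+z)\le-2\gamma\int(w+z)$. Hence

$$
\int(w+z)\le Ce^{-2\gamma t}.\tag{8}
$$

Applying (5) to $\sqrt w$ and using (8), we get

$$
\int W^2\le C\int\Big(\frac{|\nabla w|^2}{w}+w\Big).\tag{9}
$$

Let $I(x,t)=\int_0^th(x,s)\,ds$, so that $v=v_0e^{-I}$. All error terms will be bounded by

$$
R(t)=\int\big(he^{-2I}+z+w+\sqrt w\,\big).
$$

This function is integrable on $(0,T)$. Indeed, $\int_0^The^{-2I}\,dt\le\frac12$ at each $x$ because $I_t=h$. The other terms decay exponentially by (8) and Cauchy–Schwarz.

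Put $H(s)=s\log s-s+1\ge0$, $p=\alpha_u/\xi_u$, $q=\alpha_w/\xi_w$, and

$$
E=\int\Big(pH(u)+qH(w)+\tfrac12v|\nabla I|^2\Big)\ge0.
$$

Test the first two equations of (1) with $p\log u$ and $q\log w$. Since $\partial_t(\frac12v|\nabla I|^2)\le v\nabla I\cdot\nabla h$, we obtain

$$
\begin{aligned}
E'+pD_u\int\frac{|\nabla u|^2}{u}+qD_w\int\frac{|\nabla w|^2}{w}
&\le\int\nabla h\cdot(\nabla v+v\nabla I)\\
&\quad+p\int\big(\mu u(1-u)-\rho uz\big)\log u\\
&\quad+q\int(\rho uz-w)\log w .
\end{aligned}
$$

Now $\nabla v+v\nabla I=e^{-I}\nabla v_0$, so Young's inequality gives

$$
\nabla h\cdot(\nabla v+v\nabla I)\le pD_u\frac{|\nabla u|^2}{u}+\frac{qD_w}{2}\frac{|\nabla w|^2}{w}+Che^{-2I}.
$$

For the reaction terms we use

$$
u(u-1)\log u\ge(u-1)_+^2,\qquad -u\log u\le1,\qquad -w\log w\le\sqrt w .
$$

Together with (9), these estimates give a constant $c_1>0$ such that

$$
E'+2c_1\int\big((u-1)_+^2+W^2\big)\le q\rho\int uz\log_+w+CR.\tag{10}
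$$

The virus equation absorbs the remaining term. Test the last equation of (6) with $2Z$. Using $\delta-\gamma\ge\gamma$ and $2\beta WZ\le\gamma Z^2+\gamma^{-1}W^2$, we find

$$
\frac d{dt}\int Z^2+\gamma\int Z^2+2\rho\int uZ^2\le\frac1\gamma\int W^2.\tag{11}
$$

Let $\varepsilon=c_1\gamma$. We have $z\le Z$, $u\le(u-1)_++1$ and $(\log_+w)^2+(\log_+w)^4\le Cw$. Two applications of Young's inequality therefore give

$$
\begin{aligned}
q\rho\,uz\log_+w&\le2\varepsilon\rho\,uZ^2+Cu(\log_+w)^2\\
&\le2\varepsilon\rho\,uZ^2+c_1(u-1)_+^2+Cw .
\end{aligned}
$$

Adding $\varepsilon$ times (11) to (10), we conclude that

$$
\frac d{dt}\Big(E+\varepsilon\int Z^2\Big)+c_1\int\big((u-1)_+^2+W^2\big)+\varepsilon\gamma\int Z^2\le CR .
$$

Integration in time proves (7).

### Step 2. Truncation

Since $a\le u$ and $b\le W$, (7) gives $(m-1)_+\in L^2(Q)$. Also $m\le2(m-1)$ where $m>2$. By dominated convergence,

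$$
J(k):=\iint_{Q\cap\{m>k\}}m^2\longrightarrow0\qquad(k\to\infty).\tag{12}
$$

Let $\varphi$ be any of $a,b,Z$. Let $L_i$ be its operator in (6), and put $\omega=e^{\chi_iv}$. Then $1\le\omega\le C$ and $\omega_t\le0$. Since $u,w,W\le Cm$ and $v\le C$, (6) implies

$$
\varphi_t-L_i\varphi+\varphi\le Cm^2\qquad\text{wherever }m\ge1 .
$$

Take $k\ge\max\{2,\|m(0)\|_{L^\infty}\}$ and write $f_k=(f-k)_+$. The constants below do not depend on $k$. Testing with $\omega\varphi_k$ and using $\omega_t\le0$, we get

$$
\frac12\frac d{dt}\int\omega\varphi_k^2+\int\big(D_i|\nabla\varphi_k|^2+\varphi_k^2\big)\le C\int m^2m_k .
$$

Fix $\tau<T$, and take double integrals and norms over $\Omega\times(0,\tau)$. Since $\varphi_k(0)=0$,

$$
\sup_{t\le\tau}\int\varphi_k^2+\iint\big(|\nabla\varphi_k|^2+\varphi_k^2\big)\le C\iint m^2m_k .
$$

By (5), $\|\varphi_k\|_4^2$ obeys the same bound. We have $m_k=\max\{a_k,b_k,Z_k\}$ and $m^2\le2m_k^2+2k^2$, so

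$$
\|m_k\|_4^2\le C\iint m^2m_k\le C\|m_k\|_2\|m_k\|_4^2+Ck^2\|m_k\|_1 .
$$

Here $\|m_k\|_2^2\le J(k)$. By (12), the first term on the right can be absorbed for all $k\ge k_0$, with $k_0$ independent of $\tau$. Letting $\tau\uparrow T$ gives

$$
\|m_k\|_{L^4(Q)}^2\le Ck^2Y(k)\quad(k\ge k_0),\qquad\text{where }\ Y(k):=\iint_Qm_k\le\frac{J(k)}k.\tag{13}
$$

Let $A(k)=|Q\cap\{m>k\}|$. Then $Y(k)=\int_k^\infty A(s)\,ds$, so $Y$ is Lipschitz on $[k_0,\infty)$ and $Y'=-A$ almost everywhere. Hölder's inequality and (13) give

$$
Y^2\le\|m_k\|_{L^4(Q)}^2\,A^{3/2}\le Ck^2\,Y\,(-Y')^{3/2}.
$$

Suppose that the continuous function $m$ is unbounded. Then $Y(k)>0$ for every $k$, and the last inequality becomes

$$
-\big(Y^{1/3}\big)'\ge ck^{-4/3}\qquad\text{for almost every }k\ge k_0 .
$$

Integrating from $k$ to $\infty$ gives $kY(k)\ge c$ for all $k\ge k_0$. This contradicts $kY(k)\le J(k)\to0$.

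Hence $m$ is bounded on $Q$, and the Lemma gives $T=\infty$. Moreover $u$, $e^{\gamma t}w$ and $e^{\gamma t}z$ are bounded, which proves (3).

### Step 3. Comparison

The coefficients of $L_u$ are bounded on each finite time interval, so the comparison principle for the Neumann problem applies. Note that $L_u$ annihilates functions of $t$ alone.

Let $K=\exp(\chi_u\|v_0\|_{L^\infty})$, so that $a\le u\le Ka$. By (3), there is $t_1>0$ such that $\rho z\le\mu/2$ for $t\ge t_1$. For these times, (6) gives

$$
a_t\ge L_ua+\mu a\big(\tfrac12-Ka\big).
$$

Choose $\sigma\in(0,\frac1{2K}]$ with $a\ge\sigma$ on $\overline\Omega\times[0,t_1]$. The constant $\sigma$ is a subsolution, so $a\ge\sigma$ for all times. Thus $h\ge\alpha_u\sigma$, and

$$
0\le v\le Ce^{-\alpha_u\sigma t},\qquad 0\le u-a\le\chi_uuv\le Ce^{-\alpha_u\sigma t}.\tag{14}
$$

Set $\eta=\min\{\gamma,\alpha_u\sigma,\mu\sigma/2\}$ and rewrite the first equation of (6) as

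$$
(\partial_t-L_u+\mu a)(a-1)=a\big(\mu(a-u)-\rho z+\chi_uhv\big).
$$

By (3), (14) and the boundedness of $a$ and $h$, the right side has absolute value at most $C_1e^{-\eta t}$ for some $C_1$. On the other hand, for $M>0$,

$$
(\partial_t-L_u+\mu a)\,Me^{-\eta t}=(\mu a-\eta)Me^{-\eta t}\ge\eta Me^{-\eta t}.
$$

Take $M\ge\max\{C_1/\eta,\ \|a(0)-1\|_{L^\infty}\}$. Comparison with $\pm Me^{-\eta t}$ gives $|a-1|\le Me^{-\eta t}$. Together with (14), this proves (4) and completes the proof of the Theorem. ∎

## Appendix. Proof of the Lemma

We use two standard facts about the linear Neumann heat equation; see [7, §§3.1.5, 5.1.2] and [5, Ch. IV].

**(A)** For $0\le r\le1\le s\le2$ and $t>0$,
$$\|e^{t\Delta}f\|_{C^s(\overline\Omega)}\le C\big(1+t^{-(s-r)/2}\big)\|f\|_{C^r(\overline\Omega)}.$$

**(B)** Let $\varphi$ be a mild solution of $\varphi_t-D\Delta\varphi=f$, with $f$ bounded. Then $\varphi$ and $\nabla\varphi$ are locally Hölder continuous in $(x,t)$ for $x\in\overline\Omega$, $t>0$. If $f$ is too, then $\varphi$ is $C^{2,1}$ there. Both statements hold with $t=0$ included if $\varphi(0)\in C^{2+\vartheta}(\overline\Omega)$ and $\partial_\nu\varphi(0)=0$.

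With $U=(a,b,Z)$, the transformed system has the form

$$
U_t-\mathcal D\Delta U=N:=\Xi(\nabla v\cdot\nabla)U+F,\qquad v_t=G\cdot U .
$$

Here $\mathcal D=\operatorname{diag}(D_u,D_w,D_z)$ and $\Xi=\operatorname{diag}(\xi_u,\xi_w,0)$. The term $F$ is a smooth function of $(e^{-\gamma t},U,v)$, and $G$ is a smooth function of $(e^{-\gamma t},v)$.

*Existence and uniqueness.* Consider the integral equations

$$
U(t)=e^{t\mathcal D\Delta}U(0)+\int_0^te^{(t-s)\mathcal D\Delta}N(s)\,ds,\qquad v(t)=v_0+\int_0^tG\cdot U\,ds .
$$

Work with continuous functions on $\overline\Omega\times[0,\tau]$ whose spatial gradients are bounded and continuous for $t>0$, under the norm $\sup_{0<t\le\tau}\|\cdot\|_{C^1}$. On bounded sets, $N$ is Lipschitz from $C^1$ to $C^0$, and $G\cdot U$ is Lipschitz from $C^1$ to $C^1$. By (A), the integral terms have size and Lipschitz constant $O(\sqrt\tau)$ on any fixed ball.

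The contraction principle gives a unique local solution, whose lifespan is bounded below in terms of the $C^1$ norm of the data. Hence there is a unique maximal solution, and its $C^1$ norm is unbounded if $T<\infty$.

*Regularity.* Fix $\tau<T$. On $(0,\tau]$, $N$ is bounded, so (A) gives $\|U(t)\|_{C^{3/2}}\le Ct^{-1/4}$. The linear ordinary differential equation

$$
(\nabla v)_t=(G_v\cdot U)\nabla v+\sum_jG_j\nabla U_j\tag{15}
$$

then shows that $\nabla v$ is bounded in $C^{1/2}(\overline\Omega)$ and is Lipschitz in $t$, uniformly in $x$. By the first part of (B), $N$ is locally Hölder continuous for $t>0$. By the second part, $U$ is $C^{2,1}$ there. This extends to $t=0$ if the data satisfy (2).

We also have $\|N(t)\|_{C^{1/2}}\le Ct^{-1/4}$, so (A) gives $\|U(t)\|_{C^2}\le Ct^{-1/2}$. This bound is integrable in time. We may therefore differentiate the solution formula for (15) in $x$, which gives $v\in C^{2,1}(\overline\Omega\times[0,\tau])$.

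*Signs.* The first equation of (6) is linear and homogeneous in $a$, with locally bounded coefficients, so $a\ge0$. The other two then form a cooperative linear system for $(b,Z)$, so $b,Z\ge0$. The strong maximum principle and Hopf's lemma give strict positivity for $t>0$. Finally, $v=v_0\exp(-\int_0^th\,ds)$ lies between $0$ and $v_0$.

*Continuation.* Suppose that $T<\infty$ and $U$ is bounded. Put

$$
P(t)=\sup_{s\le t}\|\nabla U(s)\|_{L^\infty},\qquad V(t)=\sup_{s\le t}\|\nabla v(s)\|_{L^\infty}.
$$

For $\lambda\ge1$, apply Duhamel's formula to $U_t-\mathcal D\Delta U+\lambda U=\lambda U+N$. Since $\int_0^\infty e^{-\lambda s}(1+s^{-1/2})\,ds\le C\lambda^{-1/2}$, (A) yields

$$
P(t)\le C_0+C_0\lambda^{-1/2}\big(\lambda+V(t)P(t)\big),
$$

with $C_0$ independent of $t$ and $\lambda$. Choosing $\sqrt\lambda=1+2C_0V(t)$ gives $P(t)\le C(1+V(t))$. By (15),

$$V(t)\le C+C\int_0^t\big(1+V(s)\big)\,ds.$$

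Gronwall's lemma bounds $V$, and hence $P$, on $[0,T)$. This contradicts the maximality of $T$. ∎

## References

1. T. Alzahrani, R. Eftimie, D. Trucu, *Multiscale modelling of cancer response to oncolytic viral therapy*, Math. Biosci. 310 (2019), 76–95.
2. L. Corrias, B. Perthame, H. Zaag, *A chemotaxis model motivated by angiogenesis*, C. R. Math. Acad. Sci. Paris 336 (2003), 141–146.
3. M. A. Fontelos, A. Friedman, B. Hu, *Mathematical analysis of a model for the initiation of angiogenesis*, SIAM J. Math. Anal. 33 (2002), 1330–1355.
4. T. Goudon, A. Vasseur, *Regularity analysis for systems of reaction-diffusion equations*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 117–142.
5. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
6. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
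7. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
8. N. Mohan, D. Katsaounis, *Global classical solutions for a metastatic cancer invasion model with negative haptotaxis*, arXiv:2610.01268 (2026).
9. Y. Tao, M. Winkler, *Global classical solutions to a doubly haptotactic cross-diffusion system modeling oncolytic virotherapy*, J. Differential Equations 268 (2020), 4973–4997.
10. G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965), 189–257.
11. Y. Wang, C. Xu, *Asymptotic behaviour in a doubly haptotactic cross-diffusion model for oncolytic virotherapy*, Proc. Roy. Soc. Edinburgh Sect. A, published online 2022. Theorem and lemma numbers refer to arXiv:2111.08378.
12. Y. Wang, C. Xu, *Asymptotic behavior of a three-dimensional haptotactic cross-diffusion system modeling oncolytic virotherapy*, Math. Models Methods Appl. Sci. 33 (2023), 2313–2335; arXiv:2210.00484.
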